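\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{ON THE DERIVATION OF GIBBS DISTRIBUTION FOR GENERAL MECHANICAL SUBSYSTEMS}

\begin{abstract}
Kozlov derived the Gibbs distribution for finitely many weakly interacting
subsystems, assuming dense families of nondegenerate periodic motions, a dense
Poincar\'e set and a smooth density. For a typical pair potential we replace
these assumptions by one: the periods of periodic motions of a subsystem fill
some interval. This holds for every natural mechanical system on a closed
manifold, whether it is integrable, chaotic or of mixed type.
\end{abstract}

\paragraph{1. Canonical distribution and weak interaction.}

Following Gibbs~[1], a Hamiltonian system in thermal equilibrium is described
by the density
\begin{equation}\label{gibbs}
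\rho=ce^{-\beta H},
\end{equation}
where $\beta$ is the inverse temperature. To explain this formula, one couples
$n$ copies of the system by a small interaction:
\begin{equation}\label{ham}
\mathcal H_\varepsilon=\sum_{s=1}^nH(x_s)+\varepsilon V,\qquad
V=\sum_{j<s}W(q_j,q_s).
\end{equation}
Here $x_s$ is the state of the $s$-th subsystem, $q_s$ is its position, and
the pair potential $W$ is symmetric.

The classical derivation (see [2]) lets $n\to\infty$ and needs ergodicity,
which KAM theory often forbids. Kozlov [3,\,4] keeps $n\ge2$ fixed and uses
Poincar\'e's method~[5]. The paper [3] treats subsystems with one degree of
freedom. The theorem of [4] concerns a stationary density of class $C^2$ in the
phase variables and in $\varepsilon$. It gives (\ref{gibbs}) at
$\varepsilon=0$ under three conditions.

A) Nonresonant tori that are products of nondegenerate periodic trajectories
are dense on almost every joint level of the $n$ energies.

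B) The resonant tori on which suitable Fourier coefficients of the interaction
are nonzero have a dense set of energies.

C) At $\varepsilon=0$ the density is a product $\rho_0=\rho_1\cdots\rho_n$.

Condition C is the physical postulate of independence. The other two restrict
the dynamics severely. Condition A fails if a subsystem has a second smooth
integral, and for a system with mixed phase space it amounts to Poincar\'e's
problem on the density of periodic solutions. The question of weakening the
smoothness assumption is raised in [4] and left open.

A related line of work characterizes equilibrium by stability. It was begun by
Haag, Kastler and Trych-Pohlmeyer [6] for infinite quantum systems and carried
over to infinite classical systems in [7]; both papers use decay of
correlations. For finite classical systems, Lebowitz, Aizenman and
Goldstein~[8] showed that in the typical case stability selects functions of
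the energy. For quantum systems with discrete spectrum, Frigerio, Gorini and
Verri [9] and Blakaj, Caro, Kouraich, Malz and Wolf [10] obtained the Gibbs
state from stability under arbitrary couplings to auxiliary oscillators of
arbitrary frequencies.

The idea of an oscillator with adjustable frequency is also used below.
However, we have no auxiliary system, and the interaction is fixed. The role of
the oscillators is played by periodic trajectories of the subsystems
themselves. They may occupy a set of measure zero, and yet they determine the
density in the whole phase space. We keep condition C, drop A and B, and do not
assume the density to be even continuous. The theorem is stated in Section~7.

\paragraph{2. Stability of a product density.}

Let $M$ be a connected symplectic manifold. Let $H\in C^\infty(M)$ have compact
sets $\{H\le h\}$, and let its critical points form a set of zero volume. We
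write $X_f$ for the Hamiltonian field of $f$, put $X=X_H$, and denote the flow
of $X$ by $g^t$ and its differential by $g^t_*$. The position is
$q=\pi(x)\in N$, and two cases are allowed:

(I) $M=T^*N$, $\pi$ is the projection, and $\partial^2H/\partial p^2$ is
positive definite;

(II) $N=M$ and $\pi$ is the identity, so that $W$ may depend on the momenta.

In both cases $x\mapsto d\pi\,X(x)$ is an injective immersion of $M$ in $TN$.
Thus a motion is determined by its position and velocity at one instant. For
$\xi\in TM$ put
$$
J_\xi(t)=d\pi\,g^t_*\xi .
$$
In local coordinates $(J_\xi,\dot J_\xi)$ is the image of $g^t_*\xi$ under the
differential of this immersion. Hence
\begin{equation}\label{jac}
J_\xi(t_0)=0,\ \ \dot J_\xi(t_0)=0\quad\Longrightarrow\quad\xi=0 .
\end{equation}
Taking $\xi=X$, we see that $\dot q$ and $\ddot q$ never vanish together on a
nonconstant motion. So during one period a periodic motion stops only finitely
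many times, and it passes through any point of $N$ only finitely many times.

Let $\mathcal W$ be the space of smooth symmetric functions on $N\times N$,
with convergence of all derivatives on compact sets. Let $G^t_\varepsilon$ be
the local flow of (\ref{ham}). We consider positive probability densities
$\rho_s$ on $M$ such that the functions $F_s=-\ln\rho_s$ are locally
integrable. Put $F=\sum F_s(x_s)=-\ln\rho_0$ and $U_h=\{H<h\}^n$. The response
of $\rho_0$ to the interaction is
$$
R_h(T)=\liminf_{\varepsilon\to0}\frac1{|\varepsilon|}\,
\bigl\|F\circ G^T_\varepsilon-F\bigr\|_{L^\infty(U_h)} .
$$
Our stability condition is the following.

S) For every $h$, the response $R_h(T)$ is finite for all $T>0$ and is
$o(\sqrt T)$ as $T\to\infty$.

This is much less than is assumed in [3,\,4]. Suppose that for some sequence
$\varepsilon\to0$ there are measurable densities $\rho^\varepsilon$, invariant
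under $G^t_\varepsilon$, such that
\begin{equation}\label{stat}
\rho^\varepsilon=\rho_0\,(1+O(\varepsilon))\quad
\text{uniformly on compact sets.}
\end{equation}
For fixed $T$ and small $\varepsilon$ we have
$G^T_\varepsilon U_h\subset U_{h+1}$. Therefore $R_h(T)$ is bounded in $T$, and
S holds. A positive stationary density of class $C^1$ in all its arguments
clearly satisfies (\ref{stat}).

Put $S_T=\int_0^TV\circ G^t_0\,dt$. Then
\begin{equation}\label{dS}
dS_T(\xi_1,\dots,\xi_n)=\sum_{j<s}\int_0^T
dW\bigl(J_{\xi_j}(t),J_{\xi_s}(t)\bigr)\,dt .
\end{equation}
We shall impose three conditions on $W$. In the first, $\partial_2$ is the
differential in the second argument.

W1) For every nonzero $v\in T_{q'}N$ there is $q\in N$ with
$\partial_2W(q,q')v\ne0$.

{\bf Proposition 1.} {\it Suppose that W1 holds and that $R_h(T)$ is always
finite. Then each $F_s$ agrees almost everywhere with a locally Lipschitz first
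integral of $X$. Moreover, there is a closed $g^t_*$-invariant set
$\Xi_s\subset TM$, bounded over compact sets, with nonempty convex fibres
$\Xi_s(x)$, such that $X_{F_s}(x)\in\Xi_s(x)$ almost everywhere and}
\begin{equation}\label{main}
|dS_T(\xi_1,\dots,\xi_n)|\le R_h(T)\quad\text{\it for all }
\xi_s\in\Xi_s(x_s),\ H(x_s)<h .
\end{equation}

{\it Proof.} As $\varepsilon\to0$, the functions $F\circ G^T_\varepsilon$ tend
to $F\circ G^T_0$ as distributions. On $U_h$ they also tend to $F$ along a
sequence. So $F\circ G^T_0=F$, and each $F_s\circ g^T-F_s$ is constant almost
everywhere. The constant is zero, since the integral of this difference over
$\{H<h\}$ vanishes.

The maps $\Psi_\varepsilon=G_0^{-T}G^T_\varepsilon$ preserve volume, and their
derivative at $\varepsilon=0$ is the field $X_{S_T}$. We have
$F\circ G^T_\varepsilon=F\circ\Psi_\varepsilon$. For a test function $\varphi$,
$$
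\frac1\varepsilon\int(F\circ\Psi_\varepsilon-F)\,\varphi
=\int F\,\frac{\varphi\circ\Psi_\varepsilon^{-1}-\varphi}\varepsilon
\ \longrightarrow\ -\int F\,X_{S_T}\varphi .
$$
Hence the distribution $X_{S_T}F$ is a function, and
\begin{equation}\label{dist}
\|X_{S_T}F\|_{L^\infty(U_h)}\le R_h(T).
\end{equation}

Integrate $X_{S_T}F$ against a test function $\psi$ of $z=(x_2,\dots,x_n)$. The
terms with $F_2,\dots,F_n$ become smooth functions of $x_1$. The term with
$F_1$ becomes $X_uF_1$, where $u(x_1)=\int S_T(x_1,z)\psi(z)\,dz$. So $X_uF_1$
is locally bounded.

The differentials of these functions $u$ span every cotangent space. Indeed,
suppose that they all vanish on $\eta\in T_xM$. Then $dS_T(\eta,0,\dots,0)=0$
for all $z$ and all $T>0$. Take $z=(x',\dots,x')$ and differentiate in $T$.
This gives $\partial_2W(\pi g^tx',\pi g^tx)J_\eta(t)=0$ for all $x'$ and $t>0$.
By W1, $J_\eta(t)=0$, and by (\ref{jac}), $\eta=0$.

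Thus the fields $X_u$ contain a frame near each point, and $F_1$ is locally
Lipschitz. The same is true of every $F_s$.

Consider the image of the Liouville measure under $x\mapsto X_{F_s}(x)$. Its
support is closed, invariant, bounded over compact sets, and projects onto $M$.
Let $\Xi_s$ be the fibrewise convex hull of this support; it is closed by
Carath\'eodory's theorem. Almost everywhere
$X_{S_T}F=-dS_T(X_{F_1},\dots,X_{F_n})$. So (\ref{main}) follows from
(\ref{dist}) by continuity and linearity. $\square$

{\bf Remark.} {\it Up to the symplectic duality, $\Xi_s$ is Clarke's
generalized gradient {\rm[11]} of $F_s$. It allows us to use {\rm(\ref{dist})}
on individual trajectories.}

\paragraph{3. Periodic trajectories.}

The only dynamical assumption on a subsystem is the following.

P) There is an interval of numbers $\tau>0$ each of which is a period, not
necessarily the minimal one, of a nonconstant solution of $\dot x=X(x)$.

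{\it EXAMPLE 1.} Let $N$ be a closed manifold of positive dimension, and let
$H$ be as in (I) and superlinear in the momenta. This includes every metric
with every smooth potential and exact magnetic field. The sets $\{H\le h\}$ are
compact, and the critical points lie on the graph $\partial H/\partial p=0$.

Here every $\tau>0$ is a period. If $N$ is not simply connected, Tonelli's
theorem gives a minimizer of the action among $\tau$-periodic loops in a
nontrivial free homotopy class. If $N$ is simply connected, there are
$\tau$-periodic solutions of arbitrarily large action (Benci~[12]; in this
generality, Abbondandolo and Figalli~[13]). The action of constant solutions is
bounded, so P holds.

{\it EXAMPLE 2.} Let $H=|p|^2/2+U(q)$, $q\in\mathbb R^m$, where
$0<\alpha U\le q\cdot\nabla U$ for some $\alpha>2$ and all large $|q|$. Any
polynomial of degree greater than two with positive definite leading form is
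admissible. By a theorem of Bahri and Berestycki [14], for every $\tau>0$ there
is an unbounded sequence of $\tau$-periodic solutions. The equilibria form a
bounded set, so P holds.

{\it EXAMPLE 3.} One continuous family of periodic trajectories with
nonconstant period is enough. In particular, under condition A, condition P can
fail only if every family of nondegenerate trajectories is isochronous.

From now on P is assumed. We call $\gamma=(x,\omega)$ a {\it cycle} if $x$ is
not an equilibrium and has minimal period $2\pi/\omega$.

{\bf Lemma 1.} {\it There is a compact set $\Pi$ of cycles whose frequencies
fill a segment $I\subset(0,\infty)$ of positive length.}

{\it Proof.} Fix a Riemannian metric on $M$. For an integer $l\ge1$, consider
the pairs $(x,\omega)$ such that $H(x)\le l$, $1/l\le\omega\le l$,
$g^{2\pi/\omega}x=x$ and
$$
\operatorname{dist}(g^{\theta/\omega}x,x)\ge\theta/l\qquad(0\le\theta\le\pi).
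$$
They form a compact set of cycles, and every cycle belongs to one of these
sets. Let $\Omega_l$ be the corresponding compact set of frequencies. By P, the
sets $\Omega_l/k$, $k\ge1$, cover an interval. By Baire's theorem, some
$\Omega_l$ contains a segment. $\square$

We fix a Borel section $\omega\mapsto(x_\omega,\omega)\in\Pi$ over $I$. It need
not be continuous. We write $q_\omega(t)=\pi g^tx_\omega$. If $f$ has period
$2\pi/\omega$ and $\nu\in\omega\mathbb Z$, then $\langle f\rangle_\nu$ denotes
the mean value of $f(t)e^{-i\nu t}$.

To detect high harmonics along a cycle we use wave packets. Fix a smooth
function $\chi\ge0$ supported in the unit ball, with $\chi(0)=1$. In a chart of
$N$, the {\it packet} with centre $c$, covector $\kappa$ and frequency $\nu$ is
$$
a(q)=\chi\Bigl(\frac{q-c}\delta\Bigr)e^{i\nu\kappa\cdot(q-c)},\qquad
\delta=|\nu|^{-2/3}.
$$
Note that $|\nu|\delta\to\infty$ and $\nu\delta^2\to0$ as $|\nu|\to\infty$.

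{\bf Lemma 2.} {\it Let $(x_j,\omega_j)\to(x,\omega)$ in $\Pi$, and let
$q_j(t)$, $q(t)$ be the corresponding curves in $N$. Let $a_j$ be packets with
$c_j\to c$, $\kappa_j\to\kappa$, $\nu_j\in\omega_j\mathbb Z$,
$|\nu_j|\to\infty$. Let $f_j$ be $2\pi/\omega_j$-periodic functions bounded in
$C^1$. Suppose that $q(t)$ does not stop at $c$, and put
$A_j=\langle f_j\,a_j(q_j)\rangle_{\nu_j}$.

{\rm(a)} Always $A_j=O(\delta_j)$.

{\rm(b)} If $\kappa\cdot\dot q(t)\ne1$ whenever $q(t)=c$, then
$A_j=o(\delta_j)$.

{\rm(c)} If $c_j=q_j(t_0)$, $\kappa_j\cdot\dot q_j(t_0)=1$, and
$\kappa\cdot\dot q\ne1$ at all other passages through $c$ in one period, then
$A_j=\delta_je^{-i\nu_jt_0}(Cf_j(t_0)+o(1))$, where $C>0$ does not depend on
$f_j$.}

{\it Proof.} For large $j$, the curve $q_j$ meets the support of $a_j$ only
near the finitely many instants at which $q(t)=c$. Each such visit lasts a time
$O(\delta_j)$. Choose an instant $t_*$ of a visit and put $v=\dot q_j(t_*)$,
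$w=(q_j(t_*)-c_j)/\delta_j$. Substitute $t=t_*+\delta_js$. Since
$\nu_j\delta_j^2\to0$, the visit contributes
$$
\frac{\omega_j\delta_j}{2\pi}\,e^{i\nu_j(\delta_j\kappa_j\cdot w-t_*)}
\Bigl(f_j(t_*)\int\chi(w+sv)\,e^{i\nu_j\delta_j(\kappa_j\cdot v-1)s}ds
+o(1)\Bigr).
$$
This gives (a). If $\kappa_j\cdot v$ stays away from $1$, integration by parts
shows that the integral tends to zero. This gives (b). For the remaining visit
in (c), take $t_*=t_0$, so that $w=0$ and $\kappa_j\cdot v=1$. $\square$

Let $J$ be a smooth periodic vector field along a fixed curve $q(t)$ that does
not stop at $c$. The derivative of the cutoff is $O(1/\delta)$ and acts for a
time $O(\delta)$. Therefore
\begin{equation}\label{der}
\langle da(J)\rangle_\nu=i\nu\,\langle(\kappa\cdot J)\,a(q)\rangle_\nu+O(1).
\end{equation}

We also need a remark on the choice of $\kappa$. Different passages of a cycle
through a point, within one period, have different velocities. If $v_0\ne0$ and
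finitely many vectors $v\ne v_0$ are given, then the covectors with
$\kappa\cdot v\ne1$ for all these $v$ are dense in the hyperplane
$\kappa\cdot v_0=1$. So the hypotheses of (c) can be met whenever $q(t_0)$ is
not a stopping point.

Fix real functions $e_1,e_2,\dots$ that span a dense subspace of $C^\infty(N)$.
Let $E_l$ be the span of the first $l$ of them. Let $\mathcal D_l$ be the span
of the products $a\otimes a$, $a\in E_l$. Linear functionals on $\mathcal D_l$
are the same as quadratic forms on $E_l$. The union
$\mathcal D=\bigcup\mathcal D_l$ is dense in $\mathcal W$. For
$\gamma=(x,\omega)\in\Pi$ put
$$
\lambda_{\gamma,k}(a)=\langle a(\pi g^tx)\rangle_{k\omega}.
$$

{\bf Lemma 3.} {\it Let $D\ge1$, and let $\mathcal K$ be an infinite set of
positive integers. There are $k_1,\dots,k_D\in\mathcal K$ and $l$ such that,
for all $\gamma_1,\dots,\gamma_D\in\Pi$, the functionals
$\lambda_{\gamma_s,k_s}$ are linearly independent on $E_l$ over $\mathbb C$.}

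{\it Proof.} Suppose that $k_1,\dots,k_{D-1}$ and $l$ have been found; for
$D=1$ the list is empty. Consider a relation
$\lambda_{\gamma,k}=\sum_{s<D}c_s\lambda_{\gamma_s,k_s}$ on $C^\infty(N)$. On
$E_l$ its left side is $O(1/k)$, uniformly in $\gamma$. Since $\Pi$ is compact,
$c_s=O(1/k)$ uniformly in all the cycles. Hence
$$
|\lambda_{\gamma,k}(a)|\le\mathrm{const}\cdot k^{-1}\sup|a|
\quad\text{for all }a.
$$
If such relations existed for arbitrarily large $k$, we could take a convergent
sequence of the cycles $\gamma$. Lemma~2(c) would then give packets with
$\sup|a|$ bounded and $|\lambda_{\gamma,k}(a)|$ of order $k^{-2/3}$. This is a
contradiction.

So for a large $k_D\in\mathcal K$ the functionals are independent on
$C^\infty(N)$ for every choice of the cycles. By density they are independent
on some $E_l$. This is an open condition on $\Pi^D$, so one $l$ serves for all
choices. $\square$

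\paragraph{4. Resonance of two periodic motions.}

Take two cycles $(x,\omega)$, $(x',\omega')$ of $\Pi$ with
$\omega'/\omega$ rational and different from~$1$. Let $q(t)$, $q'(t)$ be their
curves in $N$. We call $\xi\in T_xM$ {\it periodic} if
$g^{2\pi/\omega}_*\xi=\xi$, and similarly at $x'$. Given periodic vectors
$\xi,\xi'$, put $J=J_\xi$, $J'=J_{\xi'}$. For each positive common multiple
$\nu$ of $\omega$ and $\omega'$ define
$$
Q_\nu(W)=\frac{\omega\omega'}{4\pi^2}\int_0^{2\pi/\omega}\!\!
\int_0^{2\pi/\omega'}dW\bigl(J(t),J'(t')\bigr)\,e^{-i\nu(t-t')}\,dt'\,dt .
$$
We call the pair $(\xi,\xi')$ {\it trivial} if it equals $\beta\,(X(x),X(x'))$
for some $\beta$. For a trivial pair all $Q_\nu$ vanish, as one sees by
integrating by parts.

{\bf Proposition 2.} {\it If the pair $(\xi,\xi')$ is not trivial, then the
common kernel of the functionals $Q_\nu$ has infinite codimension in
$\mathcal D$.}

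{\it Proof.} Suppose that the codimension is finite. By density, the $Q_\nu$
span a finite-dimensional space of functionals on $\mathcal W$. For each smooth
$W$, the sequence $\nu^2Q_\nu(W)$ is bounded. In a finite-dimensional space
this implies boundedness in any norm. So
\begin{equation}\label{decay}
|Q_\nu(W)|\le\mathrm{const}\cdot\nu^{-2}\|W\|_{C^1},
\end{equation}
where the norm is taken on a fixed compact set. The estimate extends to complex
$W$.

Let $\mathcal T$ be the open set of instants $t$ at which the vector
$-\dot q(t)\in TN$ is not a velocity of $q'$. This set is nonempty. Indeed, the
velocities of $q'$ form an embedded circle in $TN$. If $\mathcal T$ were empty,
there would be a smooth function $\theta$ with $q(t)=q'(\theta(t))$ and
$\dot q(t)=-\dot q'(\theta(t))$. Then $\dot\theta=-1$, and the two curves would
have the same minimal period. But $\omega\ne\omega'$.

Take $t_0\in\mathcal T$ and $t_0'$ such that neither $q(t_0)$ nor $q'(t_0')$ is
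a stopping point of either curve. This excludes finitely many instants in a
period. Choose $\kappa$ at $q(t_0)$ and $\kappa'$ at $q'(t_0')$ as in
Lemma~2(c), for the curves $q$ and $q'$ respectively. Require also that
$-\kappa\cdot\dot q'\ne1$ at each passage of $q'$ through $q(t_0)$. Since
$t_0\in\mathcal T$, such covectors are dense in the hyperplanes
$\kappa\cdot\dot q(t_0)=1$ and $\kappa'\cdot\dot q'(t_0')=1$.

Let $a$ be the packet with data $(q(t_0),\kappa,\nu)$, and let $b$ be the
packet with data $(q'(t_0'),\kappa',-\nu)$. For $W=a\otimes b+b\otimes a$ we
have
\begin{align*}
Q_\nu(W)={}&\langle da(J)\rangle_\nu\langle b(q')\rangle_{-\nu}
+\langle a(q)\rangle_\nu\langle db(J')\rangle_{-\nu}\\
&+\langle db(J)\rangle_\nu\langle a(q')\rangle_{-\nu}
+\langle b(q)\rangle_\nu\langle da(J')\rangle_{-\nu}.
\end{align*}
A packet does not change when both its covector and its frequency change sign.
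So (\ref{der}) and Lemma~2(a),\,(b) show that the second line is
$o(\nu\delta^2)$. By (\ref{der}) and Lemma~2(c), the first line equals
$$
i\nu\delta^2e^{-i\nu(t_0-t_0')}CC'
\bigl(\kappa\cdot J(t_0)-\kappa'\cdot J'(t_0')+o(1)\bigr),\qquad C,C'>0 .
$$
Here $\nu\delta^2=\nu^{-1/3}$. On the other hand $\|W\|_{C^1}=O(\nu)$, so
(\ref{decay}) gives $Q_\nu(W)=O(\nu^{-1})$. Consequently
$$
\kappa\cdot J(t_0)=\kappa'\cdot J'(t_0').
$$
The two sides depend on independent variables, so they equal a constant
$\beta$. The covectors $\kappa$ span the cotangent space. Hence $J=\beta\dot q$
on an interval of time, and likewise $J'=\beta\dot q'$. By (\ref{jac}), the
pair $(\xi,\xi')$ is trivial. $\square$

Our second condition on the potential is as follows.

W2) For each rational $r\ne1$ and almost every $\omega$ with
$\omega,r\omega\in I$, only trivial pairs of periodic vectors at $x_\omega$,
$x_{r\omega}$ satisfy $Q_\nu(W)=0$ for all $\nu$.

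\paragraph{5. Resonance of a periodic and an arbitrary motion.}

For $y\in M$, let $B_y$ be the space of vectors $\eta\in T_yM$ such that
$\|\eta\|=\sup_{t\in\mathbb R}|g^t_*\eta|<\infty$. For $\eta\in B_y$ put
\begin{gather*}
\Phi(\eta,W;\omega,u,T)=\int_0^T
\partial_2W\bigl(q_\omega(t+u),\pi g^ty\bigr)J_\eta(t)\,dt,\\
\Delta_T(\eta,W)=\operatorname*{ess\,sup}_{\omega\in I}\,\max_u
|\Phi(\eta,W;\omega,u,T)| .
\end{gather*}
Let $L_\eta$ be the linear space of potentials with
$\Delta_T(\eta,W)=o(\sqrt T)$.

{\bf Proposition 3.} {\it For almost every $y$ and every nonzero $\eta\in B_y$,
the space $L_\eta\cap\mathcal D$ has infinite codimension in $\mathcal D$.}

{\it Proof.} The proof has three steps.

1. {\it A limit measure.} Let $K(y)$ be the maximum of $\|\eta\|/|\eta|$ over
nonzero $\eta\in B_y$, with $K(y)=1$ if $B_y=0$. This function is finite. It is
measurable, because the sets $\{K>c\}$, $c\ge1$, are projections of Borel sets.
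We have $|g^t_*\eta|\ge\|\eta\|/K(g^ty)$. The function $|X|/K$ is positive
almost everywhere, so its Birkhoff average is positive for almost every $y$.

Fix such a point $y$ and a nonzero $\eta\in B_y$. Choose $T_j\to\infty$ so that
the time averages along $g^t_*\eta$, $0\le t\le T_j$, converge to a measure
$\Theta$ on $TM$. It is an invariant probability measure with compact support,
and $\int|X|\,|\zeta|\,d\Theta(\zeta)>0$.

2. {\it Its spectrum is unbounded.} For real $b\in C^\infty(N)$ put
$\tilde b(\zeta)=db(d\pi\,\zeta)$. Let $\sigma_b$ be the spectral measure of
$\tilde b\in L^2(\Theta)$ under the flow $g^t_*$; it is symmetric about zero.
Put
$$
\mu_{\nu,T}(b)=\int_0^Tdb(J_\eta(t))\,e^{i\nu t}dt .
$$
Then
\begin{equation}\label{wiener}
\frac1{2\pi T_j}\,|\mu_{\nu,T_j}(b)|^2\,d\nu\ \longrightarrow\ \sigma_b
\quad\text{weakly}.
\end{equation}
Indeed, the Fourier transforms of the measures on the left are finite-time
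autocorrelations of $\tilde b(g^t_*\eta)$. They converge pointwise to the
autocorrelation of $\tilde b$ with respect to $\Theta$.

We claim that the union $\Sigma$ of the supports of
$\sigma_{e_1},\sigma_{e_2},\dots$ is unbounded. Otherwise, by density, every
$\tilde b$ has bounded spectrum. Then $t\mapsto\tilde b\circ g^t_*$ is a
real-analytic curve in $L^2(\Theta)$.

By step 1, the support of $\Theta$ contains a nonzero vector $\zeta_0$ based at
a point $x_0$ that is not an equilibrium. By (\ref{jac}), after a shift in time
we may assume that $d\pi\,\zeta_0\ne0$. There is $t_1$ with
$\pi g^{t_1}x_0\ne\pi x_0$. Choose $b$ that vanishes near $\pi g^{t_1}x_0$ and
has $\tilde b(\zeta_0)>0$. For a small neighbourhood $O$ of $\zeta_0$, the
analytic function $\int_O\tilde b\circ g^t_*\,d\Theta$ is positive at $t=0$ and
vanishes for $t$ near $t_1$. This contradiction proves the claim.

3. {\it Counting the resonances.} Suppose that the codimension is a finite
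number $d$. The bounded intervals $k\operatorname{int}I$, $k\ge1$, cover a
half-line. So infinitely many of them meet $\Sigma$. Apply Lemma~3 to the set
of these $k$, with $D=2d+1$. Enlarge $l$ so that, for each $s\le D$, some
$b\in E_l$ has $\sigma_b(k_s\operatorname{int}I)>0$.

Fix $k=k_s$. For $W=a\otimes a$ and $\gamma=(x_\omega,\omega)$, the $k$-th
Fourier coefficient of $\Phi$ in the variable $u$ equals
$$
\lambda_{\gamma,k}(a)\,\mu_{k\omega,T}(a).
$$
We regard this quadratic form as a functional on $\mathcal D_l$. For almost
every $\omega$, its value on a given $W$ is at most $\Delta_T(\eta,W)$ in
modulus.

By (\ref{wiener}), there is $c>0$ such that for all large $j$ the norm of
$\mu_{k\omega,T_j}$ on $E_l$ exceeds $c\sqrt{T_j}$ on a set of $\omega\in I$ of
positive measure. Choose $\omega_j$ in this set so that the preceding bound
holds for a basis of $L_\eta\cap\mathcal D_l$. Divide $\mu_{k\omega_j,T_j}$ by
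its norm and pass to a subsequence. The normalized functionals converge to some
$\mu_s\ne0$, and the cycles converge to some $\gamma_s\in\Pi$. Put
$\lambda_s=\lambda_{\gamma_s,k_s}$. Since $\Delta_T=o(\sqrt T)$ on $L_\eta$,
the form $\lambda_s\mu_s$ annihilates $L_\eta\cap\mathcal D_l$.

Thus the $D$ forms $\lambda_s\mu_s$ span a complex space of dimension at most
$d$. Choose a basis among them. Its linear factors vanish on a subspace
$Z\subset E_l\otimes\mathbb C$ of codimension at most $2d$. Every form
$\lambda_s\mu_s$ is then invariant under translations by $z\in Z$, that is,
$$
\lambda_s(z)\mu_s(z)=0,\qquad\lambda_s(z)\,\mu_s+\mu_s(z)\,\lambda_s=0 .
$$
As $\mu_s\ne0$, these relations force $\lambda_s(z)=0$. So $2d+1$ independent
functionals vanish on $Z$, which is impossible. $\square$

The last condition on the potential is the following.

W3) For almost every $y\in M$, there is no nonzero $\eta\in B_y$ with
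$W\in L_\eta$.

\paragraph{6. Typical interactions.}

Let $W_0\in\mathcal W$ be arbitrary. Take numbers $c_{jk}>0$ so small that
$\sum c_{jk}\,e_j\otimes e_k$ converges absolutely in $C^\infty(N\times N)$.
Consider the random potential
\begin{equation}\label{rand}
W=W_0+\sum_{j\le k}t_{jk}\,(e_j\otimes e_k+e_k\otimes e_j),
\end{equation}
where the $t_{jk}$ are independent and uniformly distributed on
$[-c_{jk},c_{jk}]$. We call a set of potentials {\it typical} if it is residual
in $\mathcal W$ and contains (\ref{rand}) with probability one, for every
choice of $W_0$ and $c_{jk}$. On a torus, for instance, (\ref{rand}) may be a
random Fourier series with analytic sum.

We need one potential that works for all densities at once. This is possible
because along a given trajectory the unknown field $X_{F_s}$ is determined by a
single vector. The following lemma is a known fact on locally linearly
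dependent operators, going back to Amitsur [15] (see also [16]). We include its
short proof.

{\bf Lemma 4.} {\it Let $B$ and $Z$ be real vector spaces, $\dim B<\infty$, and
let $\mathfrak b:B\times\mathcal D\to Z$ be bilinear. If
$\mathfrak b(\xi,\cdot)$ has infinite rank for every $\xi\ne0$, then
$\mathfrak b(\cdot,W)$ is injective for some $W\in\mathcal D$.}

{\it Proof.} Choose $W$ for which the rank of $\mathfrak b(\cdot,W)$ is
maximal. Suppose that $\mathfrak b(\xi,W)=0$ for some $\xi\ne0$. There is $W'$
with $\mathfrak b(\xi,W')\notin\mathfrak b(B,W)$. Then
$\mathfrak b(\cdot,W+tW')$ has larger rank for small $t\ne0$, a contradiction.
$\square$

{\bf Proposition 4.} {\it The potentials satisfying W1, W2 and W3 form a
typical set.}

{\it Proof.} We begin with W1. When $q'$ is restricted to a compact set $K$,
this condition is open. Put $D=2\dim N$ and fix distinct points
$q_1,\dots,q_D$. For large $l$, the evaluations at these points are independent
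on $E_l$, and the differentials of functions of $E_l$ span the cotangent spaces
near $K$. Then for each unit vector $v$ based at a point $q'$ near $K$, the
functionals $\partial_2W(q_s,q')v$ are independent on $\mathcal D_l$: they
correspond to the forms $a(q_s)\,da(v)$.

The unit vectors $v$ depend on $D-1$ parameters. So in any translate of
$\mathcal D_l$, the potentials for which all $D$ functionals vanish for some
$v$ form a null set. This gives density, and by Fubini's theorem it gives
probability one for (\ref{rand}). It remains to exhaust $N$ by compact sets.

Condition W3, and condition W2 for each fixed $r$, have a common form. A
parameter $y$ runs over a Borel set $Y$, which we equip with a finite measure
equivalent to Lebesgue measure. For each $y$ there is a bilinear map
$\mathfrak b_y:B\times\mathcal W\to Z$, where $B$ and $Z$ depend on $y$ and
$\dim B\le2\dim M$. Call $W$ {\it good at $y$} if $\mathfrak b_y(\cdot,W)$ is
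injective. The condition is that $W$ be good at almost every $y$.

For W2, the parameter is $\omega$, the space $B$ consists of the pairs of
periodic vectors orthogonal to the trivial pairs, and
$\mathfrak b_y=(Q_\nu)_\nu$. For W3, $Y$ is a set of full measure on which
Proposition~3 holds, $B=B_y$, and $\mathfrak b_y$ is the class of $\Phi$ modulo
functions that are $o(\sqrt T)$ in the sense of Section~5.

The function $\Delta_T(\eta,W)$ is continuous in $(\eta,W,T)$. So in both cases
the equation $\mathfrak b_y(\xi,W)=0$ defines a Borel set of triples
$(y,\xi,W)$. Hence the pairs $(y,W)$ that are not good form an analytic set. In
particular, this set is measurable for every Borel probability measure.

Fix $y$. By Propositions 2, 3 and Lemma 4, some $W_1\in\mathcal D_l$ is good at
$y$. For any $W'$, the potential $W'+tW_1$ is then good for large $t$. So in
$W'+\mathcal D_l$ the potentials that are not good lie in a proper algebraic
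subset. Conditioning on the remaining coefficients, we find that (\ref{rand})
is good at $y$ with probability one. By Fubini's theorem, (\ref{rand})
satisfies W2 and W3 with probability one.

To prove residuality, fix a potential $W_*$ satisfying W2 and W3, and take any
$W'$. If $W_*$ is good at $y$, then $W'+tW_*$ is good at $y$ for all but at
most $2\dim M$ values of $t$. Thus the sets
$$
Y_t=\{y:\ W'+tW_*\text{ is not good at }y\}
$$
cover almost every point at most $2\dim M$ times. Only countably many of them
can have positive measure. So the set of potentials that violate W2 or W3 meets
every line parallel to $W_*$ in a countable set.

This set of potentials is analytic. Indeed, if a subset of a product of Polish
spaces is analytic, then so is the set of points over which its section has
positive measure [17, \S29]. It therefore has the Baire property, and by the
Kuratowski--Ulam theorem [17, \S8] it is meagre. $\square$

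\paragraph{7. Derivation of the canonical distribution.}

We can now state the result. The standing assumptions on $M$, $H$ and $\pi$ are
those of Section~2.

{\bf Theorem.} {\it Let $H$ satisfy condition P. There is a typical set
$\mathcal G\subset\mathcal W$, not depending on $n$ or on the densities, with
the following property. Let $W\in\mathcal G$ and $n\ge2$, and let
$\rho_1,\dots,\rho_n$ be positive probability densities with locally integrable
logarithms. Then the following statements are equivalent:

{\rm(i)} the product $\rho_0=\rho_1\cdots\rho_n$ satisfies condition S;

{\rm(ii)} for some sequence $\varepsilon\to0$, system {\rm(\ref{ham})} has
invariant densities of the form~{\rm(\ref{stat})};

{\rm(iii)} $\rho_s=ce^{-\beta H}$ almost everywhere, with the same constants
$c$ and $\beta$ for all~$s$.}

If $M$ has infinite volume, normalization forces $\beta>0$. Example~1 gives the
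following consequence.

{\bf Corollary.} {\it For every natural mechanical system on a closed manifold
and a typical pair potential, the Gibbs distribution is the only positive
product density, with locally integrable logarithm, that persists under weak
interaction in the sense of {\rm(\ref{stat})}.}

{\it Proof of theorem.} Let $\mathcal G$ be the set of Proposition~4. If (iii)
holds, then $\rho_0e^{-\beta\varepsilon V}$ is a function of
$\mathcal H_\varepsilon$, which gives (ii). We saw in Section~2 that (ii)
implies (i). Assume (i), and let $\Xi_s$ be the sets of Proposition~1.

First we find the temperature on the cycles. The linear map
$g^{2\pi/\omega}_*$ preserves the compact convex set $\Xi_s(x_\omega)$. So this
set contains a periodic vector. Let $\omega\ne\omega'$ be commensurable
frequencies in $I$, let $s\ne s'$, and take periodic vectors
$\xi\in\Xi_s(x_\omega)$, $\xi'\in\Xi_{s'}(x_{\omega'})$.

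In (\ref{main}) put $\xi_s=g^u_*\xi$ and $\xi_{s'}=g^{u'}_*\xi'$, and keep the
other vectors fixed. Multiply $dS_T$ by $e^{-i\nu(u-u')}$ and average over $u$
and $u'$. Every term of (\ref{dS}) except one is independent of $u$ or of $u'$,
and so it disappears. The remaining term gives $TQ_\nu(W)$. Hence
$T|Q_\nu(W)|\le R_h(T)$ for a fixed large $h$ and all $T$. It follows that
$Q_\nu(W)=0$ for every $\nu$.

Now apply W2. For almost every $\omega$, it applies to all pairs of distinct
points of the infinite set $\mathbb Q\omega\cap I$. On this set, therefore,
$\Xi_s(x_\omega)$ contains exactly one periodic vector, of the form
$\beta_s(\omega)X(x_\omega)$, and
$$
\beta_s(\omega)=\beta_{s'}(\omega')\qquad(s\ne s',\ \omega\ne\omega').
$$
Using a third commensurable frequency, we see that all $\beta_s$ equal one
function $\beta(\omega)$, which takes equal values at commensurable points.

This function is measurable, since $\Xi_1$ is closed and the section $x_\omega$
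is Borel. By Steinhaus's theorem, any two sets of positive measure in $I$
contain a pair of commensurable points. So $\beta(\omega)$ equals a constant
$\beta$ almost everywhere.

Next we pass from the cycles to the whole phase space. Fix $s$. For almost
every $y$ we have $X_{F_s}(y)\in\Xi_s(y)$. Since $\Xi_s$ is invariant and
bounded over compact sets,
$$
\eta=X_{F_s}(y)-\beta X(y)\in B_y .
$$
In (\ref{main}) put $\xi_s=X_{F_s}(y)$ and $\xi_j=\beta X(g^ux_\omega)$ for all
$j\ne s$. This is permitted for almost every $\omega$ and all $u$. The
resulting vector is $\beta X_{\mathcal H_0}$ with $\eta$ added to its $s$-th
component. Therefore
$$
dS_T(\xi_1,\dots,\xi_n)=\beta\,(V\circ G^T_0-V)+(n-1)\,\Phi(\eta,W;\omega,u,T).
$$
The first term is bounded uniformly in $\omega$, $u$ and $T$. Condition S now
gives $\Delta_T(\eta,W)=o(\sqrt T)$. By W3, $\eta=0$ for almost every $y$.

Thus the locally Lipschitz function $F_s-\beta H$ has zero differential almost
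everywhere. Since $M$ is connected, this function is constant. The constant is
fixed by normalization, so it is the same for all $s$. $\square$

The theorem exhibits a gap. The response of the Gibbs density is bounded in
time. For every other admissible product density, the response on some $U_h$ is
either infinite for some $T$ or at least of order $\sqrt T$ along a sequence of
times.

Neither condition P nor the restriction to typical potentials can simply be
omitted.

{\it EXAMPLE 4.} Let $H=H^{(1)}+H^{(2)}$ be a harmonic oscillator with
frequencies $\alpha=(1,\sqrt2)$. Its set of periods is countable. Give the two
modes different temperatures:
$\rho_s=c\exp(-\beta_1H^{(1)}-\beta_2H^{(2)})$. The total actions of the two
modes generate an action of $\mathbb T^2$ on $M^n$. Let $V=\sum V_k$ be the
Fourier expansion with respect to this action. Then
$$
|X_{S_T}F|\le2\sum_{k\ne0}
\frac{|\beta_1k_1\alpha_1+\beta_2k_2\alpha_2|}{|k_1\alpha_1+k_2\alpha_2|}\,|V_k| .
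$$
The series converges uniformly on compact sets, because $\sqrt2$ is
Diophantine. Since $F$ is smooth, $R_h(T)$ is the supremum of $|X_{S_T}F|$ on
$U_h$. So (i) holds for every $W$, while (iii) fails.

{\it EXAMPLE 5.} Let $H=|p|^2/2$ on $T^*\mathbb T^m$, and let $W$ depend only
on $q-q'$. The total momentum is conserved. Hence the densities
$\rho_s=c\exp(-\beta|p-p_0|^2/2)$ satisfy (ii) for every $p_0$.

Two remarks complete the comparison with [4]. First, that paper proposes
discontinuous Gibbs densities, whose constant factor jumps across a separatrix.
Proposition~1 shows that under the single condition W1 such densities have
infinite response and do not persist in the sense of (\ref{stat}). This uses no
assumption on periodic trajectories.

Second, condition B can in principle be tested on a given interaction, whereas
we have verified W2 and W3 only for typical potentials. We also do not claim
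that A implies P; see Example~3.

Example 4 does not show that (ii) can hold without (iii). For harmonic
subsystems with incommensurable frequencies and a typical potential, does (ii)
still force the Gibbs distribution?

\begin{thebibliography}{00}

\bibitem{1} J.\,W.\,Gibbs. {\it Elementary Principles in Statistical
Mechanics.} New York, 1902.

\bibitem{2} A.\,Ya.\,Khinchin. {\it Mathematical Foundations of Statistical
Mechanics.} Dover, 1949.

\bibitem{3} V.\,V.\,Kozlov. {\it Canonical Gibbs distribution and
thermodynamics of mechanical systems with a finite number of degrees of
freedom.} Regul. Chaotic Dyn., Vol.~4, No.~2, 1999, p.~44--54.

\bibitem{4} V.\,V.\,Kozlov. {\it On justification of Gibbs distribution.}
Regul. Chaotic Dyn., Vol.~7, No.~1, 2002, p.~1--10; arXiv:nlin/0504006.

\bibitem{5} H.\,Poincar\'e. {\it Les m\'ethodes nouvelles de la m\'ecanique
c\'eleste.} Vol.~1. Gauthier-Villars, 1892.

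\bibitem{6} R.\,Haag, D.\,Kastler, E.\,B.\,Trych-Pohlmeyer. {\it Stability and
equilibrium states.} Comm. Math. Phys., Vol.~38, 1974, p.~173--193.

\bibitem{7} M.\,Aizenman, G.\,Gallavotti, S.\,Goldstein, J.\,L.\,Lebowitz.
{\it Stability and equilibrium states of infinite classical systems.} Comm.
Math. Phys., Vol.~48, 1976, p.~1--14.

\bibitem{8} J.\,L.\,Lebowitz, M.\,Aizenman, S.\,Goldstein. {\it On the
stability of equilibrium states of finite classical systems.} J. Math. Phys.,
Vol.~16, 1975, p.~1284--1287.

\bibitem{9} A.\,Frigerio, V.\,Gorini, M.\,Verri. {\it The zeroth law of
thermodynamics.} Physica~A, Vol.~137, 1986, p.~573--602.

\bibitem{10} V.\,Blakaj, M.\,C.\,Caro, A.\,Kouraich, D.\,Malz, M.\,M.\,Wolf.
{\it Gibbs state postulate from dynamical stability.} arXiv:2512.13451, 2025.

\bibitem{11} F.\,H.\,Clarke. {\it Optimization and Nonsmooth Analysis.} Wiley,
1983.

\bibitem{12} V.\,Benci. {\it Periodic solutions of Lagrangian systems on a
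compact manifold.} J. Differential Equations, Vol.~63, 1986, p.~135--161.

\bibitem{13} A.\,Abbondandolo, A.\,Figalli. {\it High action orbits for Tonelli
Lagrangians and superlinear Hamiltonians on compact configuration spaces.}
J. Differential Equations, Vol.~234, 2007, p.~626--653.

\bibitem{14} A.\,Bahri, H.\,Berestycki. {\it Existence of forced oscillations
for some nonlinear differential equations.} Comm. Pure Appl. Math., Vol.~37,
1984, p.~403--442.

\bibitem{15} S.\,A.\,Amitsur. {\it Generalized polynomial identities and
pivotal monomials.} Trans. Amer. Math. Soc., Vol.~114, 1965, p.~210--226.

\bibitem{16} M.\,Bre\v{s}ar, P.\,\v{S}emrl. {\it On locally linearly dependent
operators and derivations.} Trans. Amer. Math. Soc., Vol.~351, 1999,
p.~1257--1275.

\bibitem{17} A.\,S.\,Kechris. {\it Classical Descriptive Set Theory.} Springer,
1995.

\end{thebibliography}
\end{document}
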